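\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,cite,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Strong cliques in vertex-transitive graphs: a proof without group theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clique is strong if no maximal independent set avoids it. Hujdurovi\'c proved that a clique $C$ of a vertex-transitive graph $\Gamma$ is strong exactly when $|C||I|=|V(\Gamma)|$ for all maximal independent sets $I$. We give a proof of a few lines, which counts the maximal independent sets of one size and obtains both implications at once. It uses no group theory, and it applies unchanged to a larger class of graphs, defined without reference to automorphisms. We also shorten the proof of the classification of $4$-valent vertex-transitive graphs with a strong clique.
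\end{abstract}

\section{Introduction}

A set of vertices of a graph $\Gamma$ is a \emph{clique} if any two of its elements are adjacent, and an \emph{independent set} if no two are. The word \emph{maximal} refers to inclusion and \emph{maximum} to size. We write $\omega(\Gamma)$ and $\alpha(\Gamma)$ for the sizes of a maximum clique and a maximum independent set. A clique is \emph{strong} if it meets all maximal independent sets, and a \emph{strong independent set} is a strong clique of the complement.

Several graph classes are tied to these notions. A graph is \emph{CIS} when all its maximal cliques are strong, and \emph{localizable} when its vertex set is a disjoint union of strong cliques \cite{YK}. It is \emph{well-covered} when all its maximal independent sets are maximum.

Boros, Gurvich and Milani\v{c} \cite{BGM} characterized CIS circulants by the sizes of their maximal cliques and independent sets. Dobson, Hujdurovi\'c, Milani\v{c} and Verret \cite[Theorem 3.1]{DHMV} extended this to vertex-transitive graphs. Hujdurovi\'c \cite[Theorem 3.1]{H} then obtained the criterion for a single clique, which is Theorem~\ref{thm:main} below. The proofs in \cite{DHMV,H} count the triples $(x,y,\varphi)\in C\times I\times\Aut(\Gamma)$ with $\varphi(x)=y$. The shortest form of this argument that we know goes through the averaging lemma for transitive groups, by which the mean of $|\varphi(C)\cap I|$ is $|C||I|/|V(\Gamma)|$ (see \cite[Theorem 5.8]{ACS} and the recent survey \cite{Cam}). In either form, one identifies the automorphisms taking $x$ to $y$ with a coset of a stabilizer, evaluates its size by the orbit-stabilizer theorem, and transports the property of being strong from $C$ to its images.

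In Section~\ref{sec:main} we give a proof that needs none of these three steps. We keep $C$ fixed and count, among the maximal independent sets of a given size, those that meet it. The earlier proof is already short, and ours is also a double count. The gain is that the group is no longer counted at all: we use only that every vertex lies in equally many of these sets. This hypothesis is strictly weaker than vertex-transitivity, so the theorem and its main consequences hold for graphs to which the averaging lemma does not apply (see Corollary~\ref{cor:even} and Example~\ref{ex:even}).

Counting incidences in a family that covers all vertices equally often is a standard device. It underlies the formula for the fractional chromatic number of a vertex-transitive graph \cite[Chapter 7]{GR}, and it is used for maximal cliques of a common size in \cite[Lemma 3.6]{BO}. The closest argument we know is in \cite[Section 3.3]{Pot}, where it shows that, in an arc-transitive graph, an independent set attaining the Delsarte--Hoffman bound meets every Delsarte clique. Our contribution is the choice of family. Taking the maximal independent sets one size at a time gives the full equivalence, with no need to know beforehand that the graph is well-covered.

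In Section~\ref{sec:four} we apply the theorem in a shorter proof of the classification in valency $4$ \cite[Theorem 5.3]{H}. Section~\ref{sec:problem} contains an open problem.

\section{Preliminaries}

Graphs are finite and simple, and have at least one vertex. We write $\overline{\Gamma}$ for the complement of $\Gamma$ and $L(\Gamma)$ for its line graph. A graph is \emph{vertex-transitive} if each vertex can be mapped to each other vertex by an automorphism. Section~\ref{sec:main} requires nothing more.

In Section~\ref{sec:four}, $\Gamma_1\square\Gamma_2$ is the Cartesian product, and $X[tK_1]$ is obtained from $X$ by replacing each vertex with $t$ independent copies and each edge with $K_{t,t}$. The graph $\Cay(\ZZ_n,S)$ has vertex set $\ZZ_n$, with $x$ adjacent to $y$ when $y-x\in S$. A set $A$ \emph{dominates} a set $B$ if each vertex of $B$ is adjacent to some vertex of $A$. The next observation is \cite[Lemma 2.1]{HMR}.

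\begin{lemma}\label{lem:dom}
A clique $C$ fails to be strong if and only if it is dominated by an independent set disjoint from $C$.
\end{lemma}
\begin{proof}
A maximal independent set that avoids $C$ dominates $C$. Conversely, an independent set dominating $C$ extends to a maximal one, which can contain no vertex of $C$.
\end{proof}

\section{Characterization of strong cliques}\label{sec:main}

We begin with the main theorem.

\begin{theorem}[Hujdurovi\'c \cite{H}]\label{thm:main}
A clique $C$ of a vertex-transitive graph $\Gamma$ is strong if and only if every maximal independent set $I$ of $\Gamma$ satisfies $|C||I|=|V(\Gamma)|$.
\end{theorem}
\begin{proof}
Fix a maximal independent set $I$, and let $\F$ be the family of all maximal independent sets of size $|I|$. Automorphisms permute $\F$, so all vertices lie in the same number $r$ of its members, and $r|V(\Gamma)|=|\F||I|$. No member contains two vertices of $C$, so the proportion of members that meet $C$ is
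\begin{equation}\label{eq:main}
\frac{r|C|}{|\F|}=\frac{|C||I|}{|V(\Gamma)|}.
\end{equation}
Hence $C$ meets all maximal independent sets of size $|I|$ if and only if $|C||I|=|V(\Gamma)|$. Letting $I$ vary gives the theorem.
\end{proof}

Vertex-transitivity served only to define $r$. This suggests the following notion.

\begin{definition}
A graph is \emph{evenly covered} if, for each $k$, all its vertices lie in the same number of maximal independent sets of size $k$.
\end{definition}

A vertex-transitive graph and its complement are both evenly covered. The next statement therefore contains \cite[Theorem 3.1]{DHMV} and \cite[Corollary 3.2 and Proposition 3.6]{H}.

\begin{corollary}\label{cor:even}
Let $\Gamma$ be an evenly covered graph of order $n$.
\begin{enumerate}[(i)]
\item A clique $C$ is strong if and only if $|C||I|=n$ for all maximal independent sets $I$.
\item We have $\alpha(\Gamma)\omega(\Gamma)\le n$. If $\Gamma$ has a strong clique, then $\Gamma$ is well-covered and its strong cliques are exactly its maximum cliques.
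\item $\Gamma$ is CIS if and only if $\Gamma$ and $\overline{\Gamma}$ are well-covered and $\alpha(\Gamma)\omega(\Gamma)=n$.
\item If $\overline{\Gamma}$ is evenly covered too, then $\Gamma$ is CIS if and only if it has both a strong clique and a strong independent set.
\end{enumerate}
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{thm:main} gives (i). The inequality in (ii) holds because the proportion \eqref{eq:main} is at most $1$. If $C$ is strong, then by (i) every maximal independent set has size $n/|C|$, and the inequality forces $|C|=\omega(\Gamma)$. By (i) again, all cliques of this size are strong.

By (i), $\Gamma$ is CIS exactly when $|C||I|=n$ for all maximal cliques $C$ and maximal independent sets $I$, which is (iii). In (iv), the condition is clearly necessary. If it holds, then (ii) for $\overline{\Gamma}$ shows that all maximal cliques of $\Gamma$ are maximum, and (ii) for $\Gamma$ shows that they are strong.
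\end{proof}

The following examples show that the new hypothesis is weaker than vertex-transitivity, and that regularity cannot replace it.

\begin{example}\label{ex:even}
Let $X$ be any regular bipartite graph of positive valency. The maximal independent sets of $\overline{X}$ are the edges of $X$. Thus $\overline{X}$ is evenly covered, and each side of a bipartition of $X$ is a strong clique of $\overline{X}$. If $X$ is the disjoint union of $C_4$ and $C_6$, say, then $\overline{X}$ is connected but not vertex-transitive.
\end{example}

\begin{example}
Let $\Gamma$ be the complement of the disjoint union of $K_{3,3}$ and $K_4$. It is connected and $6$-regular, and its maximal independent sets are the edges of $K_{3,3}$ and the vertex set of $K_4$. One side of $K_{3,3}$ together with a vertex of $K_4$ is a strong clique, although $\Gamma$ is not well-covered.
\end{example}

\section{Strong cliques in valency $4$}\label{sec:four}

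For $n\ge2$, let $H_n$ consist of $n$ disjoint cliques $\{x_i,y_i,z_i,w_i\}$, $i\in\ZZ_n$, together with the edges $z_ix_{i+1}$ and $w_iy_{i+1}$.

The proof below borrows three ideas. The argument with equal neighbourhoods is in \cite{DHMV} and \cite[Lemma 3.7]{H}, and the passage to a line graph is in \cite{DHMV}. An automorphism rotating a triangle is used for valency $5$ in \cite[Proposition 5.4]{H}. Here it replaces the case analysis of red and blue edges in the original proof.

\begin{theorem}[Hujdurovi\'c \cite{H}]\label{thm:four}
The connected $4$-valent vertex-transitive graphs with a strong clique are $K_5$, $K_{4,4}$, $K_3[2K_1]$, $L(K_{3,3})$, $H_n$ for $n\ge2$, and $C_3\square C_n$ and $\Cay(\ZZ_{3n},\{\pm1,\pm n\})$ for $n\ge3$. All of them are localizable.
\end{theorem}
\begin{proof}
The first three graphs are complete multipartite with equal parts. Their maximal independent sets are the parts, so they are localizable. Each of the others, including $L(K_{3,3})\cong C_3\square C_3$, is partitioned into cliques of size $3$ or $4$ arranged in a cycle. The outside neighbours of such a clique $C$ lie in at most two other cliques of the partition, and each has just one neighbour in $C$. An independent set disjoint from $C$ thus dominates at most two vertices of $C$, and $C$ is strong by Lemma~\ref{lem:dom}.

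Now let $\Gamma$ be connected, $4$-valent and vertex-transitive, with a strong clique, and put $\omega=\omega(\Gamma)$. By Corollary~\ref{cor:even}(ii), the strong cliques are the cliques of size $\omega$. We may assume $\omega\le4$, since otherwise $\Gamma\cong K_5$.

\medskip\noindent
\textbf{Case 1: two strong cliques $C$ and $C'$ share $\omega-1$ vertices.}
Let $C\setminus C'=\{u\}$ and $C'\setminus C=\{v\}$, so that $u$ and $v$ are non-adjacent. If a neighbour $w$ of $u$ were not adjacent to $v$, then $\{v,w\}$ would be an independent set outside $C$ dominating $C$. So $u$ and $v$ have the same four neighbours. The classes of vertices with equal neighbourhoods therefore have a common size $t\ge2$, and $\Gamma\cong X[tK_1]$ with $X$ connected of valency $4/t$. Hence $\Gamma$ is $K_{4,4}$ or $C_m[2K_1]$ with $m\ne4$. If $m\ge5$, then $C$ is the middle edge of an induced path on four vertices, whose ends dominate $C$. This leaves $m=3$.

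\medskip
Case 1 includes $\omega=2$. From now on $\omega\in\{3,4\}$, and distinct strong cliques share at most $\omega-2$ vertices.

\medskip\noindent
\textbf{Case 2: some vertex lies in two strong cliques.}
Their union has at least $\omega+2$ and at most $5$ vertices, so $\omega=3$. Each vertex then lies in exactly two triangles, and each edge in exactly one. Regarding each vertex of $\Gamma$ as an edge between its two triangles, we get a connected cubic graph $X$ with $\Gamma\cong L(X)$. Any three pairwise intersecting edges of $X$ form a triangle of $\Gamma$ and so have a common end. Thus $X$ is triangle-free.

Let $x$ be a vertex of $X$ with neighbours $y_1,y_2,y_3$, and let $A_i$ be the pair of neighbours of $y_i$ other than $x$. If the $A_i$ had distinct representatives $z_i$, the matching $\{y_1z_1,y_2z_2,y_3z_3\}$ would dominate the strong clique of edges at $x$. Three pairs have distinct representatives unless they all coincide. So $A_1=A_2=A_3$, and $X\cong K_{3,3}$.

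\medskip\noindent
\textbf{Case 3: the strong cliques partition $V(\Gamma)$.}
Call them \emph{blocks}, and let $C$ be any block. Automorphisms permute the blocks, so the stabilizer of $C$ is transitive on $C$.

Suppose that $\omega=4$. The edges between blocks form a perfect matching. By transitivity, each block adjacent to $C$ receives the same number $s\in\{1,2,4\}$ of the four edges leaving $C$. If $s=1$, the outer ends of these edges are independent and dominate $C$, which is impossible. If $s=4$, then $\Gamma\cong H_2$. If $s=2$, the blocks form a cycle with two disjoint edges between consecutive blocks, and $\Gamma\cong H_n$.

Suppose that $\omega=3$. Some automorphism permutes $C$ cyclically, and a suitable power $g$ of it does so too and has order a power of $3$. As $g^3$ has odd order and fixes each vertex of $C$, it fixes the two outside neighbours of each. The six outside neighbours are distinct, so they form two orbits of $\langle g\rangle$ of size $3$, each joined to $C$ by a perfect matching. Each orbit dominates $C$, hence contains an edge, and hence, by applying $g$, is a triangle, that is, a block.

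The blocks therefore form a cycle of some length $n\ge3$, with perfect matchings between consecutive blocks. Following the matchings once around defines a permutation $\pi$ of $C$. A cycle of $\pi$ of length $\ell$ corresponds to a cycle of $n\ell$ matching edges, and by vertex-transitivity all these cycles have the same length. So either $\pi$ is the identity and $\Gamma\cong C_3\square C_n$, or $\pi$ is a $3$-cycle and $\Gamma\cong\Cay(\ZZ_{3n},\{\pm1,\pm n\})$.
\end{proof}

\section{An open problem}\label{sec:problem}

The inequality $\alpha(\Gamma)\omega(\Gamma)\le|V(\Gamma)|$ also holds for strongly regular graphs, by a theorem of Delsarte (see \cite[Section 2]{GM}). The spectral proof of this bound does not appear to control maximal independent sets that are not maximum. We do not know the answer to the following.

\begin{problem}
If $C$ is a strong clique of a strongly regular graph $\Gamma$, must $|C||I|=|V(\Gamma)|$ hold for every maximal independent set $I$?
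\end{problem}

\end{document}
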